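\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\To}{\longrightarrow}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[1]{\langle #1\rangle}

\title{A short proof of surjective stability for the second homology of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Boldsen and Hauge Dollerup that, for $g\ge7$, the $\Sp(2g,\Z)$-translates of the image of $H_2(\I_{g-1,1};\Q)$ span $H_2(\I_{g,1};\Q)$. The two obstructions are homology groups of a complex of hyperbolic pairs with coefficients in exterior powers, and one elementary induction shows that both vanish.
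\end{abstract}
\tableofcontents

\section{Introduction}

Write $F_{g,1}$ for a compact oriented surface of genus $g$ with one boundary circle, and $\G_{g,1}=\G(F_{g,1})$ for the group of isotopy classes of diffeomorphisms fixing the boundary pointwise. This group preserves the intersection form $\form{-,-}$ on $H=H_1(F_{g,1};\Z)$, and it realizes every symplectic automorphism \cite[Ch.~6]{FM}. We therefore have an exact sequence
\begin{equation}\label{e:torelli}
1\To \I_{g,1}\To \G_{g,1}\To \Sp(2g,\Z)\To 1,
\end{equation}
whose kernel $\I_{g,1}=\I(F_{g,1})$ is the Torelli group. Conjugation makes the homology of $\I_{g,1}$ an $\Sp(2g,\Z)$-module, and the inclusion $F_{g-1,1}\subset F_{g,1}$ gives a stabilization map $\I_{g-1,1}\to\I_{g,1}$. Our purpose is to give a new proof of the main theorem of \cite{BD}.

\begin{thm}[Boldsen--Hauge Dollerup]\label{t:main}
For $g\ge7$, the $\Sp(2g,\Z)$-module $H_2(\I_{g,1};\Q)$ is generated by the image of the stabilization map
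\[
H_2(\I_{g-1,1};\Q)\To H_2(\I_{g,1};\Q).
\]
Hence it is also generated by the image of $H_2(\I_{6,1};\Q)$.
\end{thm}

We use the standard spectral sequence of a group $G$ acting on a semi-simplicial set $X$; see \cite[VII.7]{Brown} or \cite[\S1]{HV}. Let $X_{-1}$ consist of the empty simplex. Then, for $p\ge-1$,
\begin{equation}\label{e:ss}
E^1_{p,q}=H_q(G;\Q[X_p])\cong\bigoplus_{[\al]\in X_p/G}H_q(G_\al;\Q),
\end{equation}
where $G_\al$ is the stabilizer of $\al$. The differential $d^1$ is induced by the boundary map of $X$. If $X$ is simply connected, then $E^\infty_{p,q}=0$ for $p+q\le1$.

For $X$ we take the complex of tethered chains of Hatcher and Vogtmann. Fix an interval $P\subset\partial F_{g,1}$. A \emph{tethered chain} is an ordered pair $(a,b)$ of simple closed curves meeting transversely in one point, together with an arc, the tether, that joins a point of $b\setminus a$ to $P$ and otherwise misses $a\cup b\cup\partial F_{g,1}$. A $p$-simplex of $X$ is an isotopy class of $p+1$ disjoint tethered chains, listed in the order in which their tethers meet $P$.

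This complex has an algebraic counterpart. A \emph{hyperbolic pair} in $H$ is a pair $(e,f)$ with $\form{e,f}=1$. A \emph{word} is a finite sequence $\s=(h_0,\dots,h_p)$ of mutually orthogonal hyperbolic pairs, called its letters. Let $W_p(H)$ be the set of words of length $p+1$, for $p\ge-1$, and let $\s^\perp$ be the orthogonal complement of all the vectors in $\s$. Throughout, $\Lambda^kA$ means $\Lambda^k(A\otimes\Q)$. For $k\ge0$ we define a chain complex by
\begin{equation}\label{e:C}
C^k_p(H)=\bigoplus_{\s\in W_p(H)}\Lambda^k\s^\perp,\qquad
\partial(\s\otimes x)=\sum_{i=0}^p(-1)^i\,\partial_i\s\otimes x,
\end{equation}
where $\s\otimes x$ denotes the element $x$ of the summand indexed by $\s$, and $\partial_i$ deletes the letter $h_i$. In Section~\ref{s:exact} we prove the following.

\begin{thm}\label{t:vanish}
If $g\ge 2p+3+k/2$, then $H_p(C^k_*(H))=0$.
\end{thm}

With this, the main theorem is deduced as follows.

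\begin{proof}[Proof of Theorem \ref{t:main}]
Consider \eqref{e:ss} for the action of $G=\I_{g,1}$ on $X$. By Theorem~\ref{t:HV}, $X$ is simply connected, so $E^\infty_{-1,2}=0$. Proposition~\ref{p:rows} gives
\[
E^2_{2,0}\cong H_2(C^0_*(H)),\qquad E^2_{1,1}\cong H_1(C^3_*(H)).
\]
By Theorem~\ref{t:vanish}, the first group vanishes for $g\ge7$ and the second for $g\ge13/2$. So no differential $d^r$ with $r\ge2$ can hit the position $(-1,2)$, and
\[
d^1\colon \bigoplus_{[\al]\in X_0/G}H_2(G_\al;\Q)\To H_2(\I_{g,1};\Q)
\]
is surjective. By Proposition~\ref{p:quotient}, each $G_\al$ here is conjugate in $\G_{g,1}$ to $\I_{g-1,1}$. The image of each summand is therefore an $\Sp(2g,\Z)$-translate of the image of the stabilization map. This proves the first assertion. The second follows by induction on $g$, because stabilization is equivariant for the inclusion $\Sp(2g-2,\Z)\subset\Sp(2g,\Z)$.
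\end{proof}

Beyond textbook facts, we quote only two results: the connectivity of $X$ and Johnson's calculation of $H_1(\I_{g,1};\Q)$. Johnson's isomorphism holds over $\Z[1/2]$, and the only division in our argument is by $8$. The same proof thus gives Theorem~\ref{t:main} with coefficients in $\Z[1/2]$.

\medskip
We end the introduction with the relation to earlier work. Theorem~\ref{t:main} was motivated by the representation stability conjectures of Church and Farb \cite{CF}. The proof in \cite{BD} factors the stabilization through a surface with two boundary circles. It needs connectivity theorems for the quotients of two arc complexes, the abelianizations of Torelli groups of surfaces with several boundary circles, and a discrete Morse vector field for each of two spectral sequences. Here the work is done by the single induction in Section~\ref{s:finish}.

The reduction above is not new. Miller, Patzt and Wilson \cite{MPW} combined tethered chains and Johnson's theorem with a spectral sequence of Putman and Sam \cite{PS}, and proved the integral version of the theorem for $g\ge34$. Bahran \cite{Bahran} lowered this to $g\ge8$, using the general vanishing theorem for polynomial functors of Miller, Patzt and Petersen \cite{MPP}. These are the arguments closest to ours, but they do not reach $g=7$. What we add is a direct proof of Theorem~\ref{t:vanish}, in a range that does.

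That proof also borrows ideas. Allowing degenerate forms, and passing to the complement of a hyperbolic pair one vector at a time, comes from the proof of \cite[Theorem~3.2]{GRW} by Galatius and Randal-Williams. Filtrations like the one in Lemma~\ref{l:tail} are standard for complexes of words, as is induction on the degree of the coefficients; compare \cite{vdK,Kerz}. The last step, which gives $k/2$ rather than $k$ in the range, is a relative of the ``centre kills'' trick. We have not seen it used in this setting.

Much more is now known about these homology groups. Minahan and Putman \cite{MP} have calculated $H_2(\I_{g,1};\Q)$ for $g\ge6$, and Gaifullin \cite{Gai} has proved rational representation stability in every degree. We use neither result.

\section{Tethered chains and the Torelli group}\label{s:top}

In this section we abbreviate $F=F_{g,1}$, $\G=\G_{g,1}$ and $\I=\I_{g,1}$.

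\subsection{The quotient complex}

For $\al\in X_p$, let $F_\al$ be the complement of an open regular neighbourhood of the union of $\partial F$ and the tethered chains of $\al$. Then $F_\al\cong F_{g-p-1,1}$, and we regard $\G(F_\al)$ as a subgroup of $\G$ by extending diffeomorphisms by the identity.

\begin{thm}[\cite{HV}]\label{t:HV}
The complex $X$ is $\lfloor(g-3)/2\rfloor$-connected. For $p<g$, the group $\G$ acts transitively on $X_p$, and the stabilizer of $\al$ is $\G(F_\al)$.
\end{thm}

The connectivity is the main theorem of \cite{HV}. The assertions about the action are the usual change of coordinates principle; see the discussion after that theorem, and \cite[\S6.6]{PS} for the semi-simplicial formulation.

Given a tethered chain, orient $b$ so that the tether arrives from its left, and then orient $a$ so that $\form{[a],[b]}=1$. Taking homology classes defines $\G$-equivariant maps $\pi\colon X_p\to W_p(H)$ that commute with the face maps. If $\s=\pi(\al)$, then $H_1(F_\al;\Z)=\s^\perp$.

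\begin{prop}\label{p:quotient}
The map $\pi$ induces a bijection $X_p/\I\to W_p(H)$, and the stabilizer of $\al$ in $\I$ is $\I(F_\al)$. The stabilizers of vertices are conjugate in $\G$ to $\I_{g-1,1}$.
\end{prop}

\begin{proof}
For $p\ge g$ both sets are empty, so let $p<g$. Every word extends to a symplectic basis of $H$. So $\Sp(H)$ is transitive on $W_p(H)$, and $\pi$ is onto by \eqref{e:torelli}.

Suppose $\pi(\al)=\pi(\al')=\s$, and choose $\phi\in\G$ with $\al'=\phi\al$. Then $\phi_*$ fixes the vectors of $\s$, so it lies in $\Sp(\s^\perp)$. By \eqref{e:torelli} for $F_\al$, there is $\psi\in\G(F_\al)$ with $\psi_*=\phi_*$. Now $\phi\psi^{-1}$ lies in $\I$ and takes $\al$ to $\al'$. This proves the bijection.

An element of $\G(F_\al)$ fixes the vectors of $\s$. It therefore lies in $\I$ exactly when it acts trivially on $\s^\perp=H_1(F_\al;\Z)$, which identifies the stabilizer. Finally, the standard subsurface $F_{g-1,1}$ is $F_\al$ for some vertex $\al$, and $\G$ is transitive on vertices.
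\end{proof}

\subsection{The two lowest rows of the spectral sequence}

\begin{thm}[\cite{J1,J3}]\label{t:johnson}
For $n\ge3$, the Johnson homomorphism induces an isomorphism
\[
H_1(\I_{n,1};\Q)\cong\Lambda^3H_1(F_{n,1};\Z).
\]
It is natural for orientation-preserving embeddings $F_{m,1}\to F_{n,1}$ with $m\ge3$.
\end{thm}

\begin{prop}\label{p:rows}
Let $g\ge7$. In the spectral sequence \eqref{e:ss} for the action of $\I$ on $X$, we have $E^2_{2,0}\cong H_2(C^0_*(H))$ and $E^2_{1,1}\cong H_1(C^3_*(H))$.
\end{prop}

\begin{proof}
Since $\I$ acts trivially on $W_*(H)$, the map $\pi$ induces chain maps
\[
E^1_{*,q}=H_q(\I;\Q[X_*])\To H_q(\I;\Q[W_*(H)])=\Q[W_*(H)]\otimes H_q(\I;\Q).
\]
By Proposition~\ref{p:quotient}, the source has one summand $H_q(\I(F_\al);\Q)$ for each word $\s=\pi(\al)$. This summand is sent to $\s\otimes H_q(\I;\Q)$ by the map induced by the inclusion $\I(F_\al)\subset\I$.

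For $q=0$ we get an isomorphism $E^1_{*,0}\cong C^0_*(H)$. For $q=1$ and $p\le2$, the surface $F_\al$ has genus at least $4$, so Theorem~\ref{t:johnson} identifies the map on the summand with the inclusion $\Lambda^3\s^\perp\subset\Lambda^3H$. Thus the complexes $E^1_{*,1}$ and $C^3_*(H)$ agree in degrees at most $2$.
\end{proof}

\section{Exactness of the complexes of hyperbolic pairs}\label{s:exact}

The rest of the paper is linear algebra. To prove Theorem~\ref{t:vanish} by induction, we allow the form to be degenerate and the letters to be confined to a subgroup.

\subsection{Lattices and their genus}

\begin{defn}
A \emph{lattice} is a finitely generated free abelian group $N$ with an integer-valued alternating form, possibly degenerate. Its \emph{genus} is
\[
g(N)=\min_{\ell\text{ prime}}\ \tfrac12\,\mathrm{rank}\big(\text{the form on }N/\ell N\big).
\]
\end{defn}

The genus is an integer, and $g(H)=g$. Every subgroup of a lattice is a lattice. We define hyperbolic pairs, words and the sets $W_p(N)$ as before, and write $|\s|$ for the length of a word. The span of a word is unimodular, so it splits off as an orthogonal direct summand of any lattice containing it.

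\begin{lem}\label{l:genus}
Let $N$ be a lattice.
\begin{itemize}
\item[$(i)$] If $g(N)\ge1$, then $N$ contains a hyperbolic pair.
\item[$(ii)$] The orthogonal complement in $N$ of a word $\s$ has genus $g(N)-|\s|$.
\item[$(iii)$] The kernel of a homomorphism $N\to\Z$ has genus at least $g(N)-1$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ By the skew normal form \cite[Ch.~IV]{Newman}, there are $e,f\in N$ such that $d=\form{e,f}\ge0$ divides every value of the form. The form is nonzero modulo every prime, so $d=1$.

$(ii)$ Splitting off the span of $\s$ lowers the rank modulo each prime by $2|\s|$.

$(iii)$ The kernel is a direct summand of corank at most $1$. In a suitable basis, its Gram matrix is obtained from that of $N$ by deleting at most one row and one column. This lowers the rank modulo each prime by at most $2$.
\end{proof}

\subsection{Passing to a sublattice}

\begin{defn}
For lattices $N\subset M$ and $k\ge0$, let
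\[
C^k_p(N,M)=\bigoplus_{\s\in W_p(N)}\Lambda^k\s^\perp\qquad(p\ge-1),
\]
with the differential \eqref{e:C}, where $\s^\perp$ is now taken \emph{in $M$}. We put $C^k_p(N,M)=0$ if $p<-1$ or $k<0$, and write $H^k_p(N,M)$ for the homology in degree $p$.
\end{defn}

\begin{lem}\label{l:tail}
Let $L\subset N\subset M$ be lattices. Suppose that
\[
H^k_{p-|\s|}(L\cap\s^\perp,\s^\perp)=0
\]
for every nonempty word $\s$ in $N$. Then $H^k_p(L,M)\to H^k_p(N,M)$ is surjective.
\end{lem}

\begin{proof}
Write each word in $N$ as a concatenation $\rho\s$, where $\rho$ is the longest initial segment whose letters lie in $L$, and call $\s$ the \emph{tail}. Deleting a letter of $\rho$ leaves the tail unchanged, while deleting a letter of $\s$ shortens it. So the summands of the words with tail of length at most $s$ form a subcomplex $\F_s\subset C^k_*(N,M)$. This is a finite filtration, and $\F_0=C^k_*(L,M)$.

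In $\F_s/\F_{s-1}$, only the deletions from $\rho$ survive. For a given tail $\s$, the segment $\rho$ can be any word in $L\cap\s^\perp$, and $(\rho\s)^\perp$ is the complement of $\rho$ in $\s^\perp$. Hence
\[
\F_s/\F_{s-1}\cong\bigoplus_{\s}C^k_{*-s}(L\cap\s^\perp,\s^\perp)\qquad(s\ge1),
\]
where $\s$ runs over the words of length $s$ in $N$ whose first letter is not in $L$. By hypothesis this complex has no homology in degree $p$. So every map $H_p(\F_{s-1})\to H_p(\F_s)$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{t:vanish}}\label{s:finish}

Theorem~\ref{t:vanish} is the case $N=M=H$ of the following statement.

\begin{prop}\label{p:vanish}
Let $N\subset M$ be lattices. If $g(N)\ge2p+3+k/2$, then $H^k_p(N,M)=0$.
\end{prop}

\begin{proof}
We use induction on the rank of $N$, for all $M$, $p$ and $k$ at once. We may assume $p\ge-1$ and $k\ge0$, so that $g(N)\ge1$. Put $Z=H^k_p(N,M)$. Let $h=(e,f)$ be \emph{any} hyperbolic pair in $N$; there is one by Lemma~\ref{l:genus}$(i)$. Set
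\[
U=\Z e\oplus\Z f,\qquad N_1=N\cap e^\perp,\qquad N_2=N\cap U^\perp.
\]
Both $N_1$ and $N_2$ have smaller rank than $N$.

\medskip\noindent\emph{Step 1: the map $H^k_p(N_2,M)\to Z$ is surjective.}
Let $\s$ be a word in $N$ of length $s\ge1$. Since $N_1\cap\s^\perp$ is the kernel of $\form{e,-}$ on $N\cap\s^\perp$, Lemma~\ref{l:genus} gives
\begin{equation}\label{e:link}
g(N_1\cap\s^\perp)\ \ge\ g(N)-s-1\ \ge\ 2(p-s)+3+k/2.
\end{equation}
By induction, Lemma~\ref{l:tail} applies to $N_1\subset N$.

If $\s$ is a word in $N_1$, then $e\in\s^\perp$, and so
\[
N_1\cap\s^\perp=(N_2\cap\s^\perp)\oplus\Z e.
\]
The vector $e$ is orthogonal to all of $N_1$. Hence $N_2\cap\s^\perp$ has the same genus as $N_1\cap\s^\perp$ and also satisfies the bound \eqref{e:link}. By induction, Lemma~\ref{l:tail} applies to $N_2\subset N_1$ as well. Composing the two surjections completes this step.

\medskip\noindent\emph{Step 2: generators for $Z$.}
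Put $D^j=C^j_*(N_2,U^\perp)$. For a word $\rho$ in $N_2$ we have $\rho^\perp=U\oplus(U^\perp\cap\rho^\perp)$. Taking exterior powers gives a splitting of chain complexes
\begin{equation}\label{e:split}
C^k_*(N_2,M)=D^k\ \oplus\ (U\otimes D^{k-1})\ \oplus\ (\Lambda^2U\otimes D^{k-2}).
\end{equation}
The first summand contributes nothing to $Z$, because $\rho\otimes x\mapsto h\rho\otimes x$ is a null-homotopy of its inclusion into $C^k_*(N,M)$. The last summand has no homology in degree $p$, by induction, because
\[
g(N_2)=g(N)-1\ge2p+3+(k-2)/2.
\]
If $k=0$ we are done, so assume $k\ge1$. By Step~1,
\begin{equation}\label{e:gens}
Z\text{ is spanned by the classes }[u\wedge z],\quad u\in U,\quad z\text{ a $p$-cycle of }D^{k-1}.
\end{equation}
Here $u\wedge(\rho\otimes x)=\rho\otimes(u\wedge x)$.

\medskip\noindent\emph{Step 3: these generators vanish.}
The group $A$ of isometries of $M$ preserving $N$ acts on $C^k_*(N,M)$, and hence on $Z$. If $\phi\in A$ preserves $U$ and is the identity on $U^\perp$, then
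\begin{equation}\label{e:action}
\phi[u\wedge z]=[\phi(u)\wedge z].
\end{equation}
Let $\eps_U\in A$ be $-1$ on $U$ and the identity on $U^\perp$. By \eqref{e:gens} and \eqref{e:action}, it acts on $Z$ as the scalar $-1$. The pair $h$ was arbitrary, so \emph{this holds for every plane spanned by a hyperbolic pair in $N$.}

For $v\in N$, let $t_v\in A$ be the transvection $x\mapsto x+\form{v,x}v$. We have $\phi t_v\phi^{-1}=t_{\phi(v)}$ for $\phi\in A$. Since $k\ge1$ and $p\ge-1$, we have $g(N)\ge2$, so $N_2$ contains a hyperbolic pair $(e',f')$. Let $U_\pm$ be the span of the hyperbolic pair $(e,f\pm f')$. The vector $e'\mp e$ is orthogonal to $U_\pm$, and therefore
\[
\eps_{U_\pm}(e')=e'\mp2e.
\]
Thus $t_{e'-2e}$ and $t_{e'+2e}$ are conjugates of $t_{e'}$ by elements that act on $Z$ as scalars. So these three transvections act on $Z$ in the same way. On the other hand,
\[
t_{e'-2e}\,t_{e'+2e}=t_{e'}^{\,2}\,t_e^{\,8},
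\]
since both sides send $x$ to $x+2\form{e',x}e'+8\form{e,x}e$. It follows that $t_e^{\,8}$ acts trivially on $Z$. As $t_e^{\,8}(f)=f+8e$, formula \eqref{e:action} gives
\[
[f\wedge z]=t_e^{\,8}[f\wedge z]=[f\wedge z]+8[e\wedge z].
\]
Hence $[e\wedge z]=0$. The same argument for the pair $(f,-e)$, which also spans $U$, gives $[f\wedge z]=0$. By \eqref{e:gens}, $Z=0$.
\end{proof}

\begin{rem}
Under the stronger hypothesis $g(N)\ge2p+3+k$, induction also disposes of the middle summand in \eqref{e:split}. Steps 1 and 2 alone therefore prove Theorem~\ref{t:main} for $g\ge8$. Step~3 is needed only to include $g=7$.
\end{rem}

\end{document}
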